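# Boutroux curves with external field: regularity and the order of all phase transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A complex polynomial potential $V$, a total charge $T>0$ and a system of weighted contours single out an admissible Boutroux curve. It supplies the $g$-function of the corresponding non-Hermitian orthogonal polynomials. We determine how this curve depends on $(V,T)$ at every point, however degenerate. The dependence is $C^1$, and the free energy is $C^2$ with a logarithmic modulus of continuity for its Hessian.

The exact order of a phase transition is read off from the multiplicities of certain zeroes of the curve, which we call junctions. If they are all simple, there is no transition. If they are all odd, with maximum $k\ge3$, the Hessian varies like $\varepsilon^{2/(k+1)}$. If one is even, it varies like $1/\log(1/\varepsilon)$, and we compute the leading singular term with its constant. The number of transitions along a line is bounded in terms of $\deg V$.

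## 1. Introduction and setting

The steepest descent analysis of orthogonal polynomials with a varying complex weight starts from a $g$-function. Let $V$ be a polynomial of degree $n=d+1\ge 2$. Then $\operatorname{Re}V\to+\infty$ in $n$ *allowed* sectors, which alternate with $n$ *forbidden* ones. Let $\gamma_j$ run from one allowed sector to the next, across the $j$-th forbidden sector, and consider the moment functional

$$f\mapsto\sum_{j=1}^n\varkappa_j\int_{\gamma_j}f(x)\,e^{-2NV(x)}\,dx .$$

The constants $\varkappa_j\in\mathbb C$ are the **traffics**. We assume that they are not all equal, since otherwise the functional vanishes. For polynomials of degree about $NT$, the $g$-function is an integral of $y\,dx$ on a curve $y^2=P(x)$ subject to period and sign conditions [BM]. Such a curve is called an *admissible Boutroux curve*.

Bertola [B] proved that for $(V,T)$ outside a set of codimension two there is a unique such curve compatible with the contours. He deforms a model curve, and shows that the deformation is $C^1$ when a single double zero becomes critical transversally. Higher degenerations are left open there.

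Kuijlaars and Silva [KS], following Rakhmanov [R], obtained existence for every $V$ from a max-min problem, for contours described by noncrossing partitions. Further existence results are in [AS, EO]. The dependence on the parameters is known to be real-analytic at regular points [BBGMT].

Singular points have been studied in special families. For real potentials on the real line, with $T$ as the parameter, see [E, AMM, MOR]. For cubic or quartic potentials with complex couplings, see [BT, KRSST]. We know of no result that covers a general complex potential at an arbitrary degeneration.

### 1.1 Main results of the paper

The results are stated precisely in Section 2.3. In rough terms they are as follows.

- The curve is a $C^1$ function of $(V,T)$ everywhere, so every $C^1$ path of potentials lifts, with no genericity or transversality assumption. The free energy is $C^2$ (Theorem 2.1).
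- The order of every phase transition is determined, with matching upper and lower bounds. At a critical zero of even multiplicity we find the leading singular term and a rule that decides whether the zero splits (Theorem 2.2).
- There are finitely many phases, and boundedly many transitions along a line (Theorem 2.3).

Theorem 2.2 is the main result. It shows that the exponents $2+1/r$ of Kazakov's multicritical points [K] and the logarithm of Eynard's birth of a cut [E] are the only possible orders, for all complex potentials and contours.

Existence and uniqueness are needed first, and we claim little novelty for them. We derive existence from [KS]. Uniqueness, obtained in [B, KS] from the asymptotics of orthogonal polynomials, follows here from the subharmonicity of the distance between two harmonic maps to a tree. That device is well known; see [WZ, GW] and the segregated families of [CTV]. It also gives differentiability, without any description of how the zeroes split.

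Section 2 contains the definitions and statements. Sections 3 and 4 prove Theorem 2.1, Section 5 proves Theorem 2.2, and Section 6 proves Theorem 2.3.

## 2. Boutroux curves

After a dilation of $x$ we may take the parameter space to be

$$\mathcal V=\Big\{p=(V,T):\ V=\sum_{j=1}^n t_jx^j,\ t_n=\tfrac1n,\ T>0\Big\}\simeq\mathbb C^d\times(0,\infty).$$

Tangent vectors are written $v=(\dot V,\dot T)$. A polynomial $P$ *lies over* $p$ if a branch of $y=\sqrt P$, called the first sheet, satisfies

$$y=V'(x)-T/x+O(x^{-2}),\qquad x\to\infty .$$

Since $T\ne0$, $P$ is not a square. Hence the smooth affine curve

$$\mathcal L:\quad w^2=\prod(x-\alpha),$$

with the product over the zeroes of odd multiplicity, is connected. We write $\mathcal L^\circ$ for the part of $\mathcal L$ where $P\neq0$. A function on $\mathcal L$ is *odd* if it changes sign when the sheets are exchanged. Its modulus is then a function on the plane.

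The **Boutroux condition** says that all periods of $y\,dx$ are imaginary. Equivalently, there is an odd harmonic function $H$ on $\mathcal L$ with $2\partial_xH=y$. This function is unique and vanishes at the branch points.

For each tangent vector $v$ there is a unique odd harmonic function $K_v$ on $\mathcal L$ such that

$$K_v=\operatorname{Re}\dot V-\dot T\log|x|+O(1)$$

at infinity on the first sheet. It is the real part of an Abelian integral with imaginary periods. As in [B, Prop. 4.1], we shall use the fact that

$$\operatorname{Re}(\lambda w)\ \text{ is of the form } K_v \text{ for every }\lambda\in\mathbb C. \tag{2.1}$$

This holds because $w=O(x^d)$.

If $\tilde P$ is close to $P$, then $\sqrt{\tilde P/P}$ has a single-valued branch outside small discs around the zeroes of $P$. We use it to identify the two curves there.

### 2.1 Admissible curves and traffics

The set $\mathfrak X=\{|H|=0\}$ is a graph, and $k+2$ arcs issue from a zero of $P$ of multiplicity $k$ that lies on it. The components of $\mathfrak X\setminus\{P=0\}$ are the **edges**. The components of $\mathbb C\setminus\mathfrak X$ are the **regions**.

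By the maximum principle the regions are unbounded, so $\mathfrak X$ has no cycles. Every edge therefore extends to a doubly infinite simple path in $\mathfrak X$, and its two sides lie in different regions.

Give the allowed rays $\arg x=2\pi j/n$ a common label $*$. Give the forbidden ray $\arg x=(2j-1)\pi/n$ the label $\varkappa_j$. Each region contains the far part of at least one of these $2n$ rays.

**Definition 2.1.** A Boutroux curve is a **$\varkappa$-curve** if

- **(C1)** all rays in a region have the same label, which is then the label of the region;
- **(C2)** the two sides of each edge have different labels.

In the terminology of [B], the regions labelled $*$ are *lands*, the others are *oceans*, and an edge between two oceans is a *causeway*.

Definition 2.1 is Bertola's admissibility together with his compatibility condition, read in homology. Indeed, a path from the $i$-th to the $j$-th forbidden ray meets $\sum\varkappa_l\gamma_l$ with intersection number $\pm(\varkappa_i-\varkappa_j)$. So the contours can be moved off the oceans exactly when $\varkappa$ is constant on each ocean. The net traffic on a causeway is then the difference of the labels on its two sides.

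**Definition 2.2.** A **junction** is a point at which regions with at least three different labels meet.

A junction is a zero of $P$, and its multiplicity is that of the zero. Every zero of odd multiplicity is a junction, because an odd cycle cannot be properly coloured with two colours.

### 2.2 The measure and the free energy

Let $h=|H|$ on the lands and $h=-|H|$ on the oceans. This function is superharmonic, and it equals $H$ on the first sheet near infinity. Thus $\mu=-\Delta h/2\pi$ is a positive measure of mass $T$, carried by the causeways, and

$$h=\operatorname{Re}V+U^\mu-\ell,\qquad U^\mu(x)=\int\log\frac1{|x-s|}\,d\mu(s),$$

for a constant $\ell$. Taking the polynomial part of $(2\partial h)^2$ at infinity gives

$$P(x)=V'(x)^2-2\int\frac{V'(x)-V'(s)}{x-s}\,d\mu(s). \tag{2.2}$$

With the moments $\mu_j=\int s^jd\mu$, the **free energy** is

$$F=\int U^\mu\,d\mu+2\int\operatorname{Re}V\,d\mu=T\ell+\operatorname{Re}\sum_{j=1}^n t_j\mu_j .$$

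### 2.3 Precise statement of the results

The traffics $\varkappa$ are fixed and not all equal.

**Theorem 2.1.**

(a) Over every $p\in\mathcal V$ there is exactly one $\varkappa$-curve $P=\sigma(p)$.

(b) The map $\sigma$ is $C^1$, with $D\sigma(p)v=4y\,\partial_xK_v$. The free energy $F$ is $C^2$.

(c) For $p\neq\tilde p$ in a compact subset of $\mathcal V$, with $|\tilde p-p|\le\frac12$,

$$\|D\sigma(\tilde p)-D\sigma(p)\|+\|D^2F(\tilde p)-D^2F(p)\|\le\frac{C}{\log(1/|\tilde p-p|)} .$$

To measure the singularity at a point $p$, put

$$\omega_F(\varepsilon)=\sup_{|\tilde p-p|\le\varepsilon}\|D^2F(\tilde p)-D^2F(p)\|,\qquad \omega_\sigma(\varepsilon)=\sup_{|\tilde p-p|\le\varepsilon}\|D\sigma(\tilde p)-D\sigma(p)\| .$$

Let $m$ be a junction of even multiplicity $k_m$. On either sheet over $m$, $H$ has alternating signs in $k_m+2$ sectors. We say that $v$ **opens** $m$ if $K_v(m)\ne0$ and the sectors in which $H$ has the sign of $K_v(m)$ carry at least two different labels. This does not depend on the sheet.

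**Theorem 2.2 (Main theorem).** Let $p\in\mathcal V$.

(i) If all junctions are simple zeroes, then $\sigma$ and $F$ are real-analytic near $p$.

(ii) If all junctions have odd multiplicity and the largest multiplicity is $k\ge3$, then

$$\omega_F(\varepsilon)\asymp\omega_\sigma(\varepsilon)\asymp\varepsilon^{2/(k+1)}\qquad(\varepsilon\to0).$$

(iii) If some junction has even multiplicity, then $\omega_F(\varepsilon)\asymp\omega_\sigma(\varepsilon)\asymp1/\log(1/\varepsilon)$. Moreover, for every $v$, as $t\downarrow0$,

$$F(p+tv)=F(p)+t\,DF(p)v+\frac{t^2}2D^2F(p)(v,v)-\frac{t^2}{\log(1/t)}\Big(\sum_{m\text{ opened by }v}\frac{k_m+2}{2}\,K_v(m)^2+o(1)\Big). \tag{2.3}$$

If $K_v(m)\ne0$, the even junction $m$ produces branch points for small $t>0$ if and only if $v$ opens it.

In particular, $F$ is real-analytic near every point at which it is three times differentiable.

**Theorem 2.3.** The set $Z\subset\mathcal V$ where $\sigma$ is not real-analytic has codimension at least one, and $\mathcal V\setminus Z$ has finitely many components. There is a number $B(d)$ with the following property. The intersection of $\mathcal V$ with any real line splits into at most $B(d)$ points and intervals, on each of which the genus and the multiplicities of the junctions are constant.

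## 3. The curve compatible with the traffics

### 3.1 The distance between two curves

Call a finite family $(u_a)$ of continuous nonnegative functions on a plane domain **segregated** if at most one of them is nonzero at each point, and each

$$\hat u_a=u_a-\sum_{b\ne a}u_b$$

is superharmonic, and harmonic where $u_a>0$. Each $u_a$ is then subharmonic.

For a $\varkappa$-curve let $u_a=|H|$ on the regions labelled $a$, and $u_a=0$ elsewhere. By (C2), near a point of an edge $\hat u_a$ is either a branch of $H$ or $-|H|$. The zeroes of $P$ are removable, so the family is segregated.

**Lemma 3.1.** For two segregated families $(u_a)$ and $(u'_a)$, the function $\mathfrak d=\sum_a|u_a-u'_a|$ is subharmonic.

**Proof.** The sub-mean inequality is trivial where $\mathfrak d=0$. Suppose $\mathfrak d(x_0)>0$. By symmetry we may assume that $u_a(x_0)$ is the largest of all the numbers $u_b(x_0),u'_b(x_0)$. Then $\mathfrak d\ge\hat u_a-\hat u'_a$, with equality at $x_0$, and the right side is subharmonic near $x_0$. **Q.E.D.**

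**Lemma 3.2.** For $\varkappa$-curves over a compact subset of $\mathcal V$, the polynomial $P$, the constant $\ell$ and the support of $\mu$ are bounded.

**Proof.** Let $x_0$ be a point of largest modulus in $\operatorname{supp}\mu$. We claim that $P$ has a zero $\alpha$ with $|\alpha|\ge|x_0|$.

If not, $x_0$ is an interior point of a causeway, which we parametrize by $dx/d\tau=i/y$. Since $\log|x|$ is stationary at $x_0$, the number $xy$ is real there, and

$$\frac{d^2}{d\tau^2}\log|x|=\frac{1+\operatorname{Re}(xP'/2P)}{(xy)^2}>0 .$$

The inequality holds because $\operatorname{Re}\frac{x_0}{x_0-\alpha}>0$ whenever $|\alpha|<|x_0|$. This contradicts the maximality of $|x_0|$.

If $|\alpha|\ge1$, then (2.2) gives $|V'(\alpha)|^2\le CT|\alpha|^{d-1}$. So $\alpha$, $\operatorname{supp}\mu$ and $P$ are bounded. Finally, $h$ vanishes at $x_0$ and $|\nabla h|=|P|^{1/2}$, which bounds $\ell$. **Q.E.D.**

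For a compact set of parameters, fix $R$ so large that all zeroes of $P$ lie in $|x|<R-1$. We also require that on each circle $|x|=r\ge R$ the function $h$ has exactly $2n$ zeroes, one between each two consecutive rays.

Consider two $\varkappa$-curves at a point with $|x|\geq R$. If $h$ and $\tilde h$ have the same sign there, the two labels agree. If the signs are opposite, the labels differ. Hence

$$\mathfrak d=|h-\tilde h|\quad\text{for }|x|\ge R,\qquad\qquad \mathfrak d\ge\big||H|-|\tilde H|\big|\quad\text{everywhere}. \tag{3.1}$$

### 3.2 Uniqueness and continuity

For two $\varkappa$-curves over the same $p$, the function $\mathfrak d$ is bounded and subharmonic, hence constant. By (3.1), $h-\tilde h$ is constant near infinity, so $P=\tilde P$.

Now let $P_i$ be $\varkappa$-curves over $p_i\to p$. By Lemma 3.2 and the Arzelà–Ascoli theorem we may assume that $P_i\to P$ and $\ell_i\to\ell$, and that the functions $u_{i,a}$ converge locally uniformly.

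Then $P$ lies over $p$. The $H_i$ converge on $\mathcal L^\circ$ to an odd function $H$ with $2\partial H=y$, so $P$ is a Boutroux curve. The limits $u_a$ have sum $|H|$, and at most one of them is nonzero at each point. This gives (C1). The $\hat u_a$ are superharmonic, whereas $|H|$ is not superharmonic across an edge. This gives (C2).

By uniqueness, $P$, $\ell$ and the $u_a$ depend continuously on $p$, once existence is known.

### 3.3 Existence

We use [KS, Thm. 2.3], applied to the potential $2V/T$. Let $\Pi$ be a noncrossing partition of the allowed sectors with at least one *proper* block, meaning a block of size at least two. Let $\mathcal T(\Pi)$ be the class of finite unions $\Gamma$ of $C^1$ arcs such that:

- for each proper block, some component of $\Gamma$ goes to infinity in all its sectors;
- there are no more components than proper blocks, and each goes to infinity in at least two sectors;
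- $\Gamma$ is bounded in the sectors that form singleton blocks.

The theorem provides $\Gamma_0\in\mathcal T(\Pi)$ that maximizes the minimum of $\int U^\nu d\nu+2\int\operatorname{Re}V\,d\nu$ over measures $\nu$ of mass $T$ on $\Gamma$. The minimizer $\mu$ on $\Gamma_0$ is unique and is carried by finitely many bounded analytic arcs. The function $P=(V'-\int\frac{d\mu(s)}{x-s})^2$ is a polynomial, and $\mu$ has density $|P|^{1/2}/\pi$. For some $\ell$, the function $h=\operatorname{Re}V+U^\mu-\ell$ vanishes on $\operatorname{supp}\mu$ and is nonnegative on $\Gamma_0$.

**Noncrossing traffics.** Suppose that the partition of the forbidden rays by the value of $\varkappa$ is noncrossing. Let $\Pi$ be its Kreweras complement. This means that $\varkappa_i=\varkappa_j$ exactly when the chord from ray $i$ to ray $j$ separates no block of $\Pi$.

Near a regular point $x_0$ of the support we have $h=-|\operatorname{Re}\int_{x_0}^x y\,dx|$. So the branches $\pm h$ form an odd harmonic function on $\mathcal L$, and $P$ is a Boutroux curve with $|H|=|h|$. Across an edge outside the support, $h$ changes sign.

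A path in an ocean that joins rays $i$ and $j$ avoids $\Gamma_0$, so it separates no block. Therefore $\varkappa_i=\varkappa_j$, which proves (C1).

Suppose that the two oceans along a causeway have the same label. Then a simple path joins two forbidden rays with this label and meets $\Gamma_0$ only once, on that causeway. The path separates no block. Delete from $\Gamma_0$ a short open arc around the crossing point. Each proper block is still joined by some component; keep one such component for each block.

The result belongs to $\mathcal T(\Pi)$. It is a subset of $\Gamma_0$ that does not contain $\operatorname{supp}\mu$, so its minimal energy is strictly larger. This contradiction proves (C2).

**General traffics.** For a partition $\pi$ of the forbidden rays, let $e_\pi(\varkappa)$ be $1$ if $\varkappa$ is constant on the blocks of $\pi$, and $0$ otherwise. For each of the finitely many curves $P$ just found over $p$, let $X_P\subset\mathbb C^n$ be the set of all $\varkappa$ for which $P$ is a $\varkappa$-curve. These sets are disjoint by uniqueness. They contain no constant $\varkappa$, since there is always a causeway.

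Expand the inequalities in (C2) by inclusion–exclusion. This writes $\mathbf 1_{X_P}$ as a linear combination of functions $e_\pi$, where the blocks of $\pi$ are the components of the union of the oceans with some of the causeways. Such a $\pi$ is noncrossing. Hence

$$f=\sum_P\mathbf 1_{X_P}+\mathbf 1_{\{\varkappa\text{ constant}\}}-1=\sum_{\pi\text{ noncrossing}}\lambda_\pi e_\pi .$$

By the previous step, $f$ vanishes at every noncrossing $\varkappa$. Suppose some $\lambda_\pi\neq0$, and take such a $\pi$ with the largest number of blocks. For $\varkappa$ whose level sets are the blocks of $\pi$ we get $f(\varkappa)=\lambda_\pi\ne0$, a contradiction. So $f\equiv0$, and Theorem 2.1(a) is proved.

## 4. Deformation of the curve

### 4.1 Differentiability

On the first sheet near infinity,

$$H=\operatorname{Re}\sum_{j=1}^n t_jx^j-T\log|x|-\ell+\operatorname{Re}\sum_{j\ge1}\frac{\mu_j}{j}x^{-j}. \tag{4.1}$$

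Let $p_i\ne\tilde p_i$ both tend to $p$, and put

$$\nu_i=|\tilde p_i-p_i|+\|\tilde P_i-P_i\|+|\tilde\ell_i-\ell_i| .$$

Along a subsequence, the three differences divided by $\nu_i$ converge to a nonzero triple $(v,\dot P,\dot\ell)$.

The quotients $(\tilde H_i-H_i)/\nu_i$ converge near infinity by (4.1). Their $x$-derivatives converge on all of $\mathcal L^\circ$, which is connected. So they converge on $\mathcal L^\circ$ to an odd harmonic function $K$ with

$$2\partial K=\frac{\dot P}{2y},\qquad K=\operatorname{Re}\dot V-\dot T\log|x|-\dot\ell+O(1/x).$$

The essential point is that $K$ has no singularity at the zeroes of $P$. By (3.1) and Lemma 3.1, $\mathfrak d_i\le C\nu_i$ on the whole disc $|x|\le R$. At a point where $H\ne0$, the numbers $H_i$ and $\tilde H_i$ eventually have the same sign, so $|\tilde H_i-H_i|\le\mathfrak d_i$. Thus $|K|\le C$ on a dense subset of the disc. The singularities are therefore removable, and $K=K_v$.

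If $v=0$, then $K=0$ and the whole triple vanishes, which is impossible. Hence $\nu_i=O(|\tilde p_i-p_i|)$, and

$$\tilde P_i-P_i=4y\,\partial_xK_{\tilde p_i-p_i}+o(|\tilde p_i-p_i|).$$

The corresponding statement holds for $\ell$. Since both sequences were arbitrary, $\sigma$ and $\ell$ are strictly differentiable at every point, and so they are $C^1$. We have also shown that, locally uniformly on $\mathcal L^\circ$,

$$H_{p+tv}=H+tK_v+o(t). \tag{4.2}$$

At regular points the formula for $D\sigma$ is familiar from Whitham theory and from [B, Lemma 4.1].

### 4.2 The free energy

For two odd harmonic functions near a circle, set

$$\langle f,g\rangle=\frac1{2\pi}\int(f\,\partial_rg-g\,\partial_rf)\,ds .$$

The integrand is single-valued on the plane. If $f$ and $g$ have expansions of the form (4.1), with data $(t_j,T,\ell,\mu_j)$ and $(t'_j,T',\ell',\mu'_j)$, then on $|x|=R$

$$\langle f,g\rangle_R=\Big(\ell T'+\operatorname{Re}\sum t'_j\mu_j\Big)-\Big(\ell'T+\operatorname{Re}\sum t_j\mu'_j\Big). \tag{4.3}$$

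Green's formula on $\mathcal L$ gives $\langle H,K_v\rangle_R=0$. Differentiating $F=T\ell+\operatorname{Re}\sum t_j\mu_j$ and using this identity, we obtain

$$DF(p)v=2\Big(\ell\dot T+\operatorname{Re}\sum_{j\le d}\dot t_j\mu_j\Big).$$

The $\mu_j$ are polynomials in the coefficients of $P$, so $F$ is $C^2$. This completes the proof of Theorem 2.1(b).

A tilde will refer to the curve over $\tilde p$. Formula (4.3) now yields

$$D^2F(\tilde p)(v,v')-D^2F(p)(v,v')=2\langle\tilde K_v,K_{v'}\rangle_R, \tag{4.4}$$

$$DF(\tilde p)v-DF(p)v-D^2F(p)(\tilde p-p,v)=2\langle\tilde H,K_v\rangle_R. \tag{4.5}$$

By (2.2), $P$ is a polynomial in $p$ and $DF(p)$. Conversely, $\dot\mu_j$ and $\dot\ell$ are obtained by integrating $\dot P/2y$ along fixed paths in $\mathcal L^\circ$. For $\dot\ell$ one joins the two points over a given $x$ and uses that $K_v$ is odd. Therefore, locally uniformly in $p$,

$$\omega_\sigma(\varepsilon)\le C(\omega_F(\varepsilon)+\varepsilon),\qquad\omega_F(\varepsilon)\le C(\omega_\sigma(\varepsilon)+\varepsilon). \tag{4.6}$$

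### 4.3 The modulus of continuity

Let $|v|,|v'|\le1$. The subharmonic function $|K_v|$ is uniformly bounded on $|x|=R+1$, hence also inside. Caccioppoli's inequality on $\mathcal L$ reads

$$\int\psi^2|\nabla K_v|^2\le4\int K_v^2|\nabla\psi|^2 .$$

Taking for $\psi$ the logarithmic cutoff between the radii $r$ and $1$, we get

$$\int_{|x-\alpha|<r}|\nabla K_v|^2\le\frac C{\log(1/r)},\qquad |\alpha|\le R,\quad r\le\tfrac12. \tag{4.7}$$

Let $\delta=|\tilde p-p|$ be small, and put $\eta=C_1\delta^{1/2d}$ with $C_1$ large. At points of $|x|\le R$ whose distance from the zeroes of $P$ is at least $\eta$, we have $|P|\ge\eta^{2d}\ge2|\tilde P-P|$. So the two curves are identified there.

Let $\chi$ be the logarithmic cutoff that vanishes within distance $\eta$ of the zeroes and equals $1$ beyond distance $\sqrt\eta$. Then $\int|\nabla\chi|^2\le C/\log(1/\eta)$. The divergence theorem gives

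$$2\pi\langle\tilde K_v,K_{v'}\rangle_R=\int\nabla\chi\cdot\big(\tilde K_v\nabla K_{v'}-K_{v'}\nabla\tilde K_v\big).$$

By the Cauchy–Schwarz inequality and (4.7) for both curves, the right side is $O(1/\log(1/\eta))$. Together with (4.4) and (4.6), this proves Theorem 2.1(c).

## 5. Phase transitions

Fix $p$. Around each zero $m$ of $P$, of multiplicity $k$, take a small closed disc $\Delta=\{|z|\le r_0\}$, where $z=x-m$. If $H(m)\neq0$, we choose $\Delta$ disjoint from $\mathfrak X$. Otherwise we choose it so that $\mathfrak X$ cuts it into $k+2$ sectors and meets $\partial\Delta$ transversally.

For $\tilde p$ near $p$, the function $\tilde H$ is $C^1$-close to $H$ on $\partial\Delta$, and $\tilde u_a$ is close to $u_a$. So the zeroes of $\tilde H$ cut $\partial\Delta$ into arcs close to those of $H$, **with the same labels**.

### 5.1 The size of a cluster of zeroes

Let $\rho=\rho_m(\varepsilon)$ be the largest distance from $m$ of a zero of $\tilde P$ in $\Delta$, over all $|\tilde p-p|\le\varepsilon$. It tends to $0$ with $\varepsilon$.

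**Lemma 5.1.** Let $|\tilde p-p|\le\varepsilon$ and $|v|\le1$.

(a) If $k$ is odd, then $|\tilde K_v|\le C(|z|+\rho)^{1/2}$ in $\Delta$, and $\rho\le C\varepsilon^{2/(k+1)}$.

(b) If $k$ is even, then $\rho^{(k+2)/2}=o(\varepsilon)$.

**Proof.** Let $k$ be odd. Over each circle $|z|=r\in(\rho,r_0)$ the double cover is connected, so the odd function $\tilde K_v$ vanishes somewhere on it. The first estimate in (a) is then Beurling's projection theorem [GM, §III.9], applied to the bounded subharmonic function $|\tilde K_v|$.

We may assume $\rho>0$. On the circle $|z|=2\rho$ we have $|\tilde y|\le C\rho^{k/2}$ and $|\nabla\tilde K_v|\le C\theta$, where

$$\theta=\rho^{-1/2}\quad(k\text{ odd}),\qquad \theta=\rho^{-1}\big(\log(1/\rho)\big)^{-1/2}\quad(k\text{ even}).$$

For odd $k$ this follows from the estimate just proved. For even $k$ it follows from (4.7) and the mean value inequality.

By Theorem 2.1(b), $|D\sigma(\tilde p)v|\le C\rho^{k/2}\theta$ on this circle, hence also inside it. Integration along the segment from $p$ to $\tilde p$ gives $|\tilde P-P|\le C\varepsilon\rho^{k/2}\theta$ in $|z|\le2\rho$.

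Choose $\tilde p$ so that $\tilde P$ has a zero with $|z|=\rho$. At that zero $|P|\ge c\rho^k$, so $\rho^{k/2}\le C\varepsilon\theta$. This gives both bounds on $\rho$. **Q.E.D.**

For odd $k$ we enlarge $\rho$ from now on to $C\varepsilon^{2/(k+1)}$. The estimates for $\tilde K_v$ and $\tilde y$ remain valid.

### 5.2 The splitting of an even zero

**Lemma 5.2.** Let $k$ be even.

(a) If $m$ is not a junction, then no curve over a point near $p$ has a branch point in $\Delta$.

(b) Let $m$ be a junction and $K_v(m)\ne0$. For small $t>0$, the curve over $p+tv$ has a branch point in $\Delta$ if and only if $v$ opens $m$.

**Proof.** (a) At most two labels occur in $\Delta$. For any other label $a$, the function $\tilde u_a$ vanishes on $\partial\Delta$, hence in $\Delta$ by subharmonicity. So the nearby curve has no junction in $\Delta$, and therefore no branch point.

(b) Choose the sheet so that $K_v(m)>0$, and shrink $\Delta$ so that $K_v>0$ on it. Write $H_t=H_{p+tv}$, and let $G$ be the harmonic function in $\Delta$ with the boundary values of $H_t$. By (4.2) and the maximum principle, $G>H$ in $\Delta$ for small $t$.

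Suppose there is no branch point in $\Delta$. Then $H_t=G$, so the connected set $\{H\ge0\}\cap\Delta$ lies in a single region of the new curve. The labels on $\partial\Delta$ are unchanged, so all positive sectors have the same label. Thus $v$ does not open $m$.

Conversely, suppose that all positive sectors have the same label $a$. Give $\{G>0\}$ the label $a$. Each point of $\{G<0\}$ lies in a negative sector of $H$; give it the label of that sector, which differs from $a$. With these labels, $|G|$ defines a segregated family in $\Delta$. It agrees on $\partial\Delta$ with the family of the new curve.

By Lemma 3.1 the two families agree in $\Delta$. Hence $\sigma(p+tv)=(2\partial G)^2$ there, and there is no branch point. **Q.E.D.**

### 5.3 Simple junctions: proof of Theorem 2.2(i)

By Lemma 5.2(a), the branch points of a nearby curve $\tilde P$ are exactly its simple zeroes near the simple zeroes of $P$. They depend analytically on $\tilde P$. So does the polynomial $\tilde y/\tilde w$, which is the polynomial part of $\sqrt{\tilde P}/\tilde w$ at infinity.

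Also $2\partial\tilde K_v=S/\tilde w$ for a polynomial $S$. It is determined by its polar part and by the vanishing of the real periods. This is an invertible real-linear system whose coefficients are real-analytic in the branch points.

Thus $D\sigma(\tilde p)v=\Psi(\sigma(\tilde p))v$, with $\Psi$ real-analytic near $P$. Solving this ordinary differential equation along the rays from $p$ shows that $\sigma$ is real-analytic. So are $\ell$, which is an integral of $y$ along fixed paths, and $F$. **Q.E.D.**

### 5.4 Odd junctions: proof of Theorem 2.2(ii)

**Upper bound.** By Green's formula, the pairing in (4.4) is the sum of the pairings over small circles around the zeroes of $P$. The even zeroes contribute nothing, by Lemma 5.2(a).

At an odd zero take the circle $|z|=2\rho$. There both functions are $O(\rho^{1/2})$ and their gradients are $O(\rho^{-1/2})$, so the contribution is $O(\rho)$. Lemma 5.1(a) and (4.6) give

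$$\omega_F(\varepsilon)+\omega_\sigma(\varepsilon)\le C\varepsilon^{2/(k+1)} .$$

**Lower bound.** Let $m$ be a junction of the largest multiplicity $k\ge3$. By (2.1) there are $v_1,v_2$ such that

$$K_{v_1}+iK_{v_2}=\lambda w=z^{1/2}(1+O(z)).$$

Put $p_t=p+tv_1$ and $s=t^{2/(k+1)}$, so that $t=o(s)$. Suppose that $\omega_\sigma(t|v_1|)=o(s)$ along a sequence $t\to0$. We derive a contradiction by rescaling $z=s\xi$.

By Lemma 5.1(a), along a subsequence $s^{-k}\sigma(p_t)(m+s\xi)$ converges to a polynomial $Q(\xi)$ of degree $k$.

Let $Y(t)$ be the coefficient of $z^{-1/2}$ in the Laurent expansion of $y_{p_t}$ near $\partial\Delta$. Then $Y(0)=0$. Since $\partial_ty=2\partial K_{v_1}=\lambda w'$ at $t=0$, we have $Y'(0)=\frac12$. The rescaling divides this coefficient by $s^{(k+1)/2}=t$. Therefore

$$\text{the coefficient of }\xi^{-1/2}\text{ in the expansion of }\sqrt Q\text{ at infinity is }\tfrac12. \tag{5.1}$$

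Now consider $K_{v_1}+iK_{v_2}$ for the curve over $p_t$. Outside the cluster it has an expansion

$$\sum_{j\text{ odd}}\big(a_j(t)z^{j/2}+b_j(t)\bar z^{j/2}\big).$$

At $t=0$ we have $a_1=1$ and $b_1=a_{-1}=b_{-1}=0$. These four coefficients are integrals over $\partial\Delta$ of expressions linear in $D\sigma(p_t)v_l/y_{p_t}$. So they differ from their initial values by $O(\omega_\sigma(t|v_1|)+t)=o(s)$.

Multiply the function by $s^{-1/2}$ and put $z=s\xi$. By Lemma 5.1(a) the result is bounded by $C(1+|\xi|)^{1/2}$. Along a subsequence it converges to a complex-valued odd harmonic function $\Phi$ on the smooth affine curve of $\sqrt Q$. The growth bound excludes the terms with $j\ge3$. The terms with $j=-1$ disappear, because $a_{-1}/s$ and $b_{-1}/s$ tend to $0$. Hence

$$\Phi=\xi^{1/2}+O(|\xi|^{-3/2}),\qquad |\partial_{\bar\xi}\Phi|=O(|\xi|^{-5/2}).$$

Since $\Phi$ is harmonic, $\partial\bar\Phi\wedge\bar\partial\Phi=d(\bar\Phi\,\bar\partial\Phi)$. The integral of $\bar\Phi\,\bar\partial\Phi$ over $|\xi|=r$ is $O(1/r)$. Stokes' theorem therefore gives $\bar\partial\Phi=0$.

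Thus $\Phi^2$ is an entire function of $\xi$ of the form $\xi+O(1/\xi)$, that is, $\Phi^2=\xi$. The even function $\sqrt Q/\Phi$ is rational in $\xi$, so $Q=\xi M^2$ with $M$ a polynomial. But then $\sqrt Q=\xi^{1/2}M$ has no term $\xi^{-1/2}$, contrary to (5.1).

Hence $\omega_\sigma(\varepsilon)\ge c\,\varepsilon^{2/(k+1)}$ for all small $\varepsilon$. By (4.6) the same holds for $\omega_F$. **Q.E.D.**

### 5.5 Even junctions: proof of Theorem 2.2(iii)

By homogeneity we may take $|v|=1$. Write $K=K_v$, $H_t=H_{p+tv}$ and $\rho=\rho_m(t)$. By (4.5) and Green's formula,

$$\frac{d}{dt}\Big[F(p+tv)-F(p)-t\,DF(p)v-\frac{t^2}2D^2F(p)(v,v)\Big]=2\sum_m\langle H_t,K\rangle_{\partial\Delta_m}. \tag{5.2}$$

If the new curve has no branch point in $\Delta$, then $k$ is even, both functions are harmonic in $\Delta$, and the term vanishes.

Otherwise $H_t$ vanishes at some point of $|z|\le\rho$, and so

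$$|\nabla H_t|\le C\rho^{k/2},\qquad|H_t|\le C\rho^{k/2+1}\qquad\text{for }|z|\le2\rho. \tag{5.3}$$

We evaluate the pairing on $|z|=2\rho$. For odd $k$ it is $O(\rho^{(k+3)/2})=O(t^{1+2/(k+1)})$, which is negligible.

For even $k$, the point $m$ is a junction by Lemma 5.2(a), so $H(m)=0$. Let

$$\beta=\frac1{2\pi}\int_{|z|=2\rho}\partial_rH_t\,ds .$$

Since $K-K(m)=O(\rho)$ on this circle, (5.3) gives

$$\langle H_t,K\rangle=-\beta K(m)+O(\rho^{k/2+2}). \tag{5.4}$$

By Lemma 5.1(b) the error is $O(t^{1+2/(k+2)})$. So only the junctions with $K(m)\ne0$ matter. By Lemma 5.2(b), those that contribute are exactly the ones opened by $v$.

Let $m$ be such a junction. For $2\rho\le r\le r_0$, the mean of $H_t$ over $|z|=r$ is $\beta\log r$ plus a constant. At $r=r_0$ the mean is $tK(m)+o(t)$, by (4.2). At $r=2\rho$ it is $o(t)$, by (5.3) and Lemma 5.1(b). Thus

$$\beta\log(r_0/2\rho)=tK(m)+o(t).$$

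Moreover $|\beta|\le C\rho^{k/2+1}$ by (5.3). It follows that

$$\frac{c\,t}{\log(1/\rho)}\le\rho^{(k+2)/2}\le t .$$

Consequently $\log(1/\rho)\sim\frac2{k+2}\log(1/t)$, and

$$\beta\sim\frac{k+2}2\,\frac{tK(m)}{\log(1/t)} .$$

Substituting this in (5.4) and (5.2), and integrating in $t$, gives (2.3).

At an even junction three labels occur, so the sectors of one of the two signs carry two labels. Since $w(m)\ne0$, (2.1) provides a vector $v$ that opens $m$. For this $v$, (2.3) and Taylor's formula give $\omega_F(\varepsilon)\ge c/\log(1/\varepsilon)$. By (4.6) the same holds for $\omega_\sigma$. The upper bounds are Theorem 2.1(c), and the last assertion of (iii) is Lemma 5.2(b). **Q.E.D.**

## 6. The discriminant: proof of Theorem 2.3

"Definable" refers to the structure $\mathbb R_{\mathrm{an,exp}}$, which is o-minimal [DM]. The integral over $[0,1]$ of a semialgebraic family of bounded functions is a definable function of the parameters [CM, Thm. 1.3]. In a definable family of sets, the connected components of the fibres form a definable family, by cell decomposition [D, Ch. 3].

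It follows that the integral of a continuous branch of $\sqrt P$ along a segment is a definable function of $P$, the endpoints and the choice of branch.

The fundamental group of $\mathbb C\setminus\{P=0\}$ is generated by thin triangles with a common vertex, one around each zero. The loops that close on $\mathcal L$ form a subgroup of index two, which is generated by words of length at most three. So the Boutroux condition need only be tested on polygons with at most nine sides, and it is definable.

The function $|H|$ is obtained by integrating along segments from a branch point and extending by continuity, so it is definable too. Hence so are the regions, the conditions (C1) and (C2), the graph of $\sigma$, the genus, and the multiplicities of the junctions.

By Theorem 2.2, $Z$ is the set of points where some junction is a multiple zero. So $Z$ is definable, and its complement has finitely many components. A definable map is $C^2$ outside a set of codimension at least one [D, Ch. 7], while Theorem 2.2 shows that $\sigma$ is not $C^2$ near any point of $Z$. This proves the statement about the codimension.

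The bound $B(d)$ follows from uniform finiteness, applied to the definable family of lines. It does not depend on $\varkappa$, because only the finitely many patterns of equalities among the $\varkappa_j$ matter. **Q.E.D.**

## 7. Conclusion and final comments

The ways in which a multiple zero can split become very numerous as its multiplicity grows. Theorem 2.2 shows that the order of the transition does not depend on them. It depends only on the multiplicities of the junctions.

The third derivatives of $F$ are unbounded near every phase transition. This does not conflict with the finite jump found when two real cuts merge [MOR]. For real $V$ and real $v$, the function $K_v$ vanishes on the cuts, so the logarithmic term in (2.3) is absent. It appears in complex directions.

Three questions remain open here. We have not identified a scaling function in case (ii), the bound $B(d)$ is not explicit, and we make no statement about partition functions at finite $N$.

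## Appendix A. Some examples

**Every multiplicity occurs.** Let $V=x^n/n$ and $P=x^{d-1}(x^n-2T)$, a family that appears for $n=6$ in [B, App. A]. The substitution $\zeta=x^{n/2}$ turns $y\,dx$ into $\frac2n\sqrt{\zeta^2-2T}\,d\zeta$. So the causeways are $n$ radial segments meeting at the origin.

If $n\ge3$ and the $\varkappa_j$ are distinct, this is the $\varkappa$-curve. The origin is a junction of multiplicity $d-1$, and the other junctions are simple. For even $d\ge4$ the Hessian therefore varies like $\varepsilon^{2/d}$. For odd $d\ge3$ it varies logarithmically.

**Birth of a cut.** Take a real potential on the real line with the single cut $[-2,2]$. Suppose that $h$ vanishes to order $2\nu$ at $m=2\cosh\phi$, with $\phi>0$, and that there is no other singular point. Then $k_m=4\nu-2$, and $K_v(m)=-\phi$ for $v=\partial/\partial T$.

The oceans above and below the real axis have different labels, so $v$ opens $m$ and $-v$ does not. Formula (2.3) gives the singular term $-2\nu\phi^2t^2/\log(1/t)$. This agrees with the law $\partial_T^2F\sim4\nu\phi^2/\log t$ found in [E].
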